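# Universality of polynomial processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on the usual unbounded state spaces the polynomial property places no restriction on local dynamics. Every Markov semimartingale with locally bounded differential characteristics is a limit in total variation of polynomial processes on the same state space. For a convex semialgebraic state space, this holds if and only if the state space lies in no slab. The approximating process follows the given one until an independent exponential time of arbitrarily small rate, and its conditional moments can be chosen independently of the given process. We determine the exact tail condition on the added jumps. We also prove that a scalar diffusion can be made polynomial with finitely many jump sizes if and only if its coefficients are rational. Consequences are drawn for moment estimation, calibration and pricing.

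**Journal of Economic Literature Classification** C02, G12

## 1 Introduction

A Markov process is *polynomial* if its semigroup maps polynomials to polynomials without raising the degree. Cuchiero, Keller-Ressel and Teichmann [3] introduced this class and showed that its moments are given by matrix exponentials. It extends the affine class, which is completely parametrized on its canonical state space [7]. Three questions arise at once:

1. Which local dynamics can a polynomial process have?
2. How much of these dynamics is fixed by the moments?
3. How well can a given model be approximated by a polynomial one?

The known results suggest a small class. By [3, Proposition 2.12], the drift is affine, the total covariance is quadratic, and the higher moments of the jump kernel are polynomials. Two families of such kernels are given in [3, Remark 2.18]: quadratic intensities and affine jump sizes. Filipović and Larsson [9, 10] develop the theory for diffusions and jump-diffusions. Cuchiero, Larsson and Svaluto-Ferro [4] obtain a parametrization on the simplex under structural assumptions on the jumps. Generic dynamics have been reached by lifting to an infinite-dimensional state space [5].

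Two earlier observations point the other way. A lognormal jump law can be changed without changing any moment [10, Example 2.3]. Kallsen and Krühner [16] found two different polynomial processes with the same characteristics, using a jump intensity that is singular at a point.

We prove that on state spaces such as $\mathbb R^n$, $\mathbb R_+^m\times\mathbb R^{n-m}$ and the positive semidefinite matrices, *all* local dynamics occur. An example shows the mechanism. Take a local volatility model $dY_t=\sigma(Y_t)\,dW_t$ with $|\sigma|\le1$. Let $\kappa$ be an even Schwartz function whose Fourier transform equals one near the origin. Add jumps of size $z$ with the nonnegative intensity
$$\tfrac12\big(|\kappa''(z)|-\sigma(x)^2\kappa''(z)\big)\,dz .$$
For every polynomial $p$ we have $\int p(x+z)\kappa''(z)\,dz=p''(x)$. So $\sigma$ disappears from the action of the generator on polynomials, and the new process is polynomial. The total jump rate $\frac12\int|\kappa''|$ becomes as small as we wish when $\kappa$ is dilated.

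We call such a modification a *polynomial completion*. Our results describe when it exists.

- **State spaces.** Completions exist on every *wide* state space, and one moment semigroup serves a whole class of models (Theorem 2.6). Polynomial processes are then dense in total variation. For convex semialgebraic sets, density holds exactly when no nonconstant affine function is bounded on the set (Theorem 2.8).
- **Tails.** Arbitrary dynamics can be completed with jumps that integrate $e^{Q(|z|)}$ exactly when $\int_1^\infty Q(r)r^{-2}dr<\infty$, under a convexity condition on $Q$ (Theorem 2.9).
- **Finitely many jump sizes.** In dimension one these suffice exactly for rational coefficients (Theorem 2.10). In every dimension they suffice to approximate all Lipschitz diffusions (Corollary 2.11). Hence the size of the class is not merely an effect of indeterminate jump laws.

In particular, a classification of polynomial processes in the manner of [7] would have to contain, locally, all Markov Itô semimartingales. The analytic tools behind this are classical and are credited where they are used. Jumps are essential throughout. We do not settle whether a *continuous* polynomial process on a general closed set is determined by its generator; see [9] for sufficient conditions.

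Section 2 contains the results and their proofs, Section 3 gives examples, and Section 4 discusses applications.

## 2 Polynomial completions

Let $S\subseteq\mathbb R^n$ be closed. We write $\mathcal P$ for the space of restrictions of real polynomials to $S$, and $\mathcal P_k$ for the restrictions of polynomials of degree at most $k$. Markov processes are time-homogeneous, conservative and càdlàg, with laws $\mathbb P_x$ that are Borel in $x\in S$. For a measure or kernel $\mu$ we abbreviate $\int f\,d\mu$ by $\mu(f)$ or $\mu f$.

### 2.1 Definition and basic properties

**Definition 2.1** ([3]). A Markov process $X$ on $S$ with semigroup $(P_t)$ is *polynomial* if all its moments are finite, $P_t\mathcal P_k\subseteq\mathcal P_k$ for all $k$ and $t$, and $t\mapsto P_tp(x)$ is continuous at zero for all $p\in\mathcal P$ and $x\in S$.

In this case there is an operator $\mathcal G$ preserving each $\mathcal P_k$ such that $P_t=e^{t\mathcal G}$ on $\mathcal P$ and $p(X_t)-\int_0^t\mathcal Gp(X_s)ds$ is a martingale for every $p\in\mathcal P$ [3, Theorem 2.7].

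Let $\mathcal L$ be a linear map from $\mathcal P$ to the locally bounded Borel functions on $S$, with $\mathcal L1=0$. We say that a Markov process $Y$ *has operator* $\mathcal L$ if
$$p(Y_t)-\int_0^t\mathcal Lp(Y_s)\,ds$$
is a $\mathbb P_x$-martingale for all $p\in\mathcal P$ and $x\in S$.

We call $Y$ a *Markov Itô semimartingale* if, under each $\mathbb P_x$, it is a semimartingale with differential characteristics $(b,c,K)(Y_{t-})$, and
$$|b|+\operatorname{tr}c+\int(1\wedge|z|^2)K(\cdot,dz)$$
is locally bounded.

Given $\lambda>0$ and a probability kernel $\Pi$ on $S$, define a process $Y^{\lambda,\Pi}$ as follows. Run $Y$ until an independent exponential time $T_1$ of rate $\lambda$. Restart it at a point drawn from $\Pi(Y_{T_1-},\cdot)$, and repeat. The result is again a Markov process, and it equals $Y$ on $[0,T_1)$. This is the usual construction of a bounded jump perturbation; see [8, Section 4.10]. If $Y$ has operator $\mathcal L$, we set
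$$\mathcal Ap:=\mathcal Lp+\lambda(\Pi p-p). \tag{2.1}$$

**Definition 2.2.** If $Y^{\lambda,\Pi}$ is polynomial, we call it a *polynomial completion* of $Y$ at rate $\lambda$.

The first lemma is a version of [3, Theorem 2.10].

**Lemma 2.3.** *Let $Y$ have operator $\mathcal L$. Suppose that $\Pi|p|$ is locally bounded for every $p\in\mathcal P$ and that $\mathcal A\mathcal P_k\subseteq\mathcal P_k$ for all $k$. Then $X=Y^{\lambda,\Pi}$ is polynomial and $\mathcal G=\mathcal A$.*

*Proof.* Put $M^p_t=p(X_t)-\int_0^t\mathcal Ap(X_s)ds$. This is the sum of the concatenated martingales of the pieces of $Y$ and the compensated jumps of $p(X)$ at the restart times. The restarts have compensator $\lambda\Pi(X_{t-},dy)\,dt$, and $\Pi|p|$ is locally bounded. Hence $M^p$ is a local martingale.

Fix $k$ and let $F(x)=1+|x|^{2k}$. Since $\mathcal AF\in\mathcal P_{2k}$, we have $\mathcal AF\le CF$. So $e^{-Ct}F(X_t)$ is a nonnegative local supermartingale. It follows that $\mathbb E_x[F(X_\tau)]\le e^{Ct}F(x)$ for all stopping times $\tau\le t$.

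For $p\in\mathcal P_k$ we have $p^2+(\mathcal Ap)^2\le C'F$. The variables $M^p_\tau$, $\tau\le t$, are therefore bounded in $L^2$, and $M^p$ is a martingale. Taking expectations gives
$$P_tp(x)=p(x)+\int_0^tP_s\mathcal Ap(x)\,ds,\qquad p\in\mathcal P_k .$$
This is a linear equation in the finite-dimensional dual of $\mathcal P_k$. Its solution is $P_tp(x)=e^{t\mathcal A}p(x)$. ∎

**Lemma 2.4.** *Let $Y$ be a Markov Itô semimartingale on $\mathbb R^n$ with bounded jumps, and let $\mathcal L$ be the integro-differential operator given by its characteristics. Suppose that $X=Y^{\lambda,\Pi}$ is polynomial. Let $D$ be the set of those $x$ for which $\Pi(x,\cdot)$ has all moments and $\mathcal Ap(x)=\mathcal Gp(x)$ for all $p\in\mathcal P$. Then $X$ spends zero time outside $D$, and $D$ is dense.*

*Proof.* For each monomial $p$, the process $p(X)$ is a special semimartingale with drift $\mathcal Gp(X)$. By Itô's formula and [14, Proposition II.2.29], the integral in (2.1) converges absolutely along $X$ and this drift equals $\mathcal Ap(X)$, both $dt\otimes\mathbb P_x$-almost everywhere. There are countably many monomials, which gives the first claim. A right-continuous process started in an open set spends positive time there. Hence every nonempty open set meets $D$. ∎

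### 2.2 Universality and the geometry of the state space

For $d\in\mathbb N_0$ put $w_d(x)=(1+|x|)^d$ and
$$\mathcal B_d=\Big\{p\in\mathcal P:\ \sup_S|p|/w_d<\infty\Big\}.$$
These spaces increase to $\mathcal P$. For semialgebraic sets they are studied in [18].

**Definition 2.5.** An unbounded closed set $S$ is *wide* if $\mathcal B_0$ consists of the constants and every $\mathcal B_d$ is finite-dimensional.

Here is the main result.

**Theorem 2.6.** *Let $S$ be wide, let $q$ be a seminorm on $\mathcal P$ with $q(1)=0$, and let $\varepsilon>0$. Then there exist $\lambda\in(0,\varepsilon]$ and a probability measure $\rho$ on $S$ with all moments finite such that the following holds.*

*Every Markov process $Y$ on $S$ with an operator $\mathcal L$ satisfying*
$$\sup_{x\in S}|\mathcal Lp(x)|\le q(p),\qquad p\in\mathcal P, \tag{2.2}$$
*has a polynomial completion $X=Y^{\lambda,\Pi}$ with $\Pi(x,\cdot)\le2\rho$ and*
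$$\mathbb E_x[p(X_t)]=e^{-\lambda t}p(x)+(1-e^{-\lambda t})\rho(p),\qquad p\in\mathcal P. \tag{2.3}$$

The right-hand side of (2.3) does not involve $Y$. Nothing is assumed about continuity of $\mathcal Lp$, uniqueness, or the strong Markov property. Condition (2.2) can be arranged by stopping, as we show in Theorem 2.8.

The proof rests on a domination lemma. It is a uniform version of Boas's theorem [1] that every sequence is the moment sequence of a signed measure. Related comparisons of topologies on $*$-algebras appear in [19, Section 4.5]. We need the additional fact that the dominating measure can have arbitrarily small mass.

**Lemma 2.7.** *For $S$, $q$ and $\varepsilon$ as in Theorem 2.6 there is a nonzero, countably supported measure $\mu$ on $S$ with all moments finite such that $\mu(S)\le\varepsilon$ and $q(p)\le\mu(|p|)$ for all $p\in\mathcal P$.*

*Proof.* We construct finitely supported measures $\mu_0,\mu_1,\dots$ such that $\nu_d=\mu_0+\dots+\mu_d$ satisfies
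$$q(p)<\nu_d(|p|)\quad\text{for all }p\in\mathcal B_d\setminus\{0\},\qquad\text{and}\qquad \mu_{d+1}(w_d)=\varepsilon2^{-d-2}. \tag{2.4}$$
Take $\mu_0=\frac\varepsilon2\delta_{x_0}$ for some $x_0\in S$. The inequality holds for $d=0$ because $q$ vanishes on the constants.

Suppose that $\nu_d$ is given. Let $N=\dim\mathcal B_{d+1}$ and $a=\varepsilon2^{-d-2}/N$. Fix a norm on $\mathcal B_{d+1}$ and consider
$$F=\{p\in\mathcal B_{d+1}:\ \|p\|=1,\ q(p)\ge\nu_d(|p|)\}.$$
This set is compact, and by (2.4) it does not meet $\mathcal B_d$. Put
$$\|p\|_R=\sup\{|p(x)|/w_d(x):\ x\in S,\ |x|\le R\}.$$
For $p\in F$ we have $\|p\|_R\uparrow\infty$ as $R\to\infty$. So the increasing open sets $\{p:a\|p\|_R>q(p)\}$ cover $F$, and one of them contains $F$. Fix such an $R$, large enough that $\|\cdot\|_R$ is a norm on $\mathcal B_{d+1}$.

Let $p_1,\dots,p_N$ be a basis of $\mathcal B_{d+1}$. Choose $x_1,\dots,x_N$ in $S\cap\{|x|\le R\}$ maximizing $|\det(p_i(x_j)/w_d(x_j))|$. The maximum is positive. By Cramer's rule, for $x$ in the same set, the functional $p\mapsto p(x)/w_d(x)$ is a combination of the functionals $p\mapsto p(x_j)/w_d(x_j)$ with coefficients in $[-1,1]$. Hence the measure
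$$\mu_{d+1}=a\sum_{j=1}^N\frac{\delta_{x_j}}{w_d(x_j)}$$
satisfies $\mu_{d+1}(|p|)\ge a\|p\|_R$ on $\mathcal B_{d+1}$, and $\mu_{d+1}(w_d)=\varepsilon2^{-d-2}$.

On $F$ we now have $q(p)<\mu_{d+1}(|p|)$. On the rest of the unit sphere we have $q(p)<\nu_d(|p|)$. This completes the induction.

Let $\mu=\sum_d\mu_d$. Its mass is at most $\varepsilon$, because $w_d\ge1$. Its moments are finite, because $\mu_{d+1}(w_k)\le\varepsilon2^{-d-2}$ for $d\ge k$. Every polynomial lies in some $\mathcal B_d$, so (2.4) gives the domination. ∎

*Proof of Theorem 2.6.* Let $\mu$ be as in Lemma 2.7 and let $E$ be its countable set of atoms. Set $\lambda=\mu(S)$ and $\rho=\mu/\lambda$.

For each $x$, the functional $p\mapsto\mathcal Lp(x)$ has norm at most one with respect to $L^1(\mu)$. By the Hahn–Banach theorem there is $\varphi_x\in[-1,1]^E$ with
$$\mathcal Lp(x)=\int p\,\varphi_x\,d\mu,\qquad p\in\mathcal P. \tag{2.5}$$

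We can choose $\varphi_x$ Borel in $x$. Indeed, let $(p_j)$ be a basis of $\mathcal P$. By dominated convergence, the map $\varphi\mapsto(\int p_j\varphi\,d\mu)_j$ is continuous from the compact metrizable space $[-1,1]^E$ to $\mathbb R^{\mathbb N}$. By the Kuratowski–Ryll-Nardzewski selection theorem it has a Borel right inverse on its image. We compose this inverse with the Borel map $x\mapsto(\mathcal Lp_j(x))_j$.

Define
$$\Pi(x,dy)=(1-\varphi_x(y))\,\rho(dy).$$
Then $0\le\Pi(x,\cdot)\le2\rho$. Taking $p=1$ in (2.5) shows that $\Pi$ is a probability kernel. Moreover,
$$\mathcal Ap=\mathcal Lp+\big(\mu(p)-\mathcal Lp\big)-\lambda p=\lambda(\rho(p)-p).$$
This operator preserves every $\mathcal P_k$. Lemma 2.3 shows that $X$ is polynomial, and computing $e^{t\mathcal A}$ gives (2.3). ∎

We say that *polynomial processes are dense on $S$* if the following holds. For every Markov Itô semimartingale $Y$ on $S$, every $x\in S$ and all $T,\delta>0$, there is a polynomial process $X$ on $S$ whose law on $[0,T]$, started at $x$, is within $\delta$ of that of $Y$ in total variation. A *slab* is a set of the form $\{x:|\langle u,x\rangle|\le C\}$ with $u\ne0$.

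**Theorem 2.8.** *Polynomial processes are dense on every wide set. If $S$ is convex and semialgebraic with nonempty interior, the following assertions are equivalent:*

(i) *$S$ is not contained in a slab;*

(ii) *$S$ is wide;*

(iii) *polynomial processes are dense on $S$.*

*Proof.* We first prove density on a wide set, which includes (ii) ⇒ (iii). Fix $R>0$ and put
$$\tau=\lim_{j\to\infty}\inf\{t:\ |Y_t|>R-1/j\}.$$
Itô semimartingales are quasi-left-continuous, so $|Y_\tau|\ge R$ almost surely on $\{\tau<\infty\}$. Also $|Y_t|<R$ for $t<\tau$.

Choose $x_*\in S$ with $|x_*|>R+1$. Let $\phi(y)=y$ for $|y|\le R+1$, and $\phi(y)=x_*$ otherwise. Define $\widetilde Y_t=\phi(Y_{t\wedge\tau})$ for starting points with $|x|<R$, and let all other points be absorbing. Then $\widetilde Y$ is a Markov process on $S$.

For a polynomial $p$, write $p\circ\phi=f+g$, where $f\in C_c^\infty(\mathbb R^n)$ and $g$ is bounded, Borel and zero on $\{|y|\le R+\frac12\}$. By Itô's formula, $f(Y_{t\wedge\tau})$ is a martingale plus a drift, and the drift is a bounded function of the state before $\tau$. The process $g(Y_{t\wedge\tau})$ moves only by a jump of $Y$ of size at least $\frac12$. Its compensator has density $1_{\{t<\tau\}}\int g(Y_t+z)K(Y_t,dz)$, which is bounded as well.

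Apply this to a basis of $\mathcal P$ containing $1$, and extend linearly. We find that $\widetilde Y$ has an operator $\widetilde{\mathcal L}$ for which $q(p)=\sup_S|\widetilde{\mathcal L}p|$ is finite for all $p$. Theorem 2.6 gives a polynomial completion $X$ of $\widetilde Y$ at rate at most $\varepsilon$. By construction,
$$\mathbb P_x[X\ne Y\text{ somewhere on }[0,T]]\le\mathbb P_x[\tau\le T]+\varepsilon T.$$
The right-hand side is arbitrarily small for large $R$ and small $\varepsilon$.

(i) ⇒ (ii). Let $r(R)$ be the radius of a largest ball inside $S_R=S\cap\{|x|\le R\}$. By John's theorem [15], a convex body lies in the $n$-fold concentric dilate of an inscribed ellipsoid. Hence $S_R$ has width at most $2n\,r(R)$ in some direction. If $r$ were bounded, a limit of these directions would place $S$ in a slab. So $r(R)\to\infty$.

The function $r$ is semialgebraic by the Tarski–Seidenberg theorem. A semialgebraic function tending to infinity eventually exceeds a positive power; see [2, Section 2.6]. Thus $r(R)\ge R^\gamma$ for some $\gamma>0$ and all large $R$.

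Let $p\in\mathcal B_d$ be nonzero, of degree $k$, with leading homogeneous part $p_k$. The polynomial $z\mapsto p(y+rz)$ has leading part $r^kp_k$. By equivalence of norms on polynomials of degree at most $k$, the supremum of $|p|$ on any ball of radius $r$ is at least $c_pr^k$, where $c_p>0$. Therefore $c_pR^{\gamma k}\le C(1+R)^d$ for large $R$, which forces $k\le d/\gamma$. Hence $S$ is wide.

(iii) ⇒ (i). Suppose that a nonconstant linear function $\ell$ is bounded on $S$. Choose $x_0,x_2\in S$ with $\ell(x_0)\ne\ell(x_2)$, and let $x_1$ be their midpoint. Let $Y$ jump from $x_1$ to $x_0$ at rate $2$ and to $x_2$ at rate $1$, and let all other points be absorbing. The function $h(x)=\mathbb E_x[\ell(Y_1)]$ agrees with $\ell$ at $x_0$ and $x_2$ but not at $x_1$.

Suppose that polynomial processes $X^j$ started at $x_1$ converge to $Y$ in total variation on $[0,2]$. By the Markov property,
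$$\mathbb E_{x_1}\big[\ell(X^j_2)1_{\{X^j_1=x_i\}}\big]=P^j_1\ell(x_i)\,\mathbb P_{x_1}[X^j_1=x_i],\qquad i=0,1,2.$$
Since $\ell$ is bounded and $\mathbb P_{x_1}[Y_1=x_i]>0$, we get $P_1^j\ell(x_i)\to h(x_i)$. Each $P_1^j\ell$ is affine. Hence $h(x_1)=\frac12(h(x_0)+h(x_2))=\ell(x_1)$, a contradiction. ∎

### 2.3 The tails of the added jumps

From now on $S=\mathbb R^n$. Let $\mathcal Y(M)$ be the class of Markov Itô semimartingales with jumps bounded by one whose characteristics, relative to the truncation function $\chi(z)=z$, satisfy
$$|b(x)|+\operatorname{tr}c(x)+\int|z|^2K(x,dz)\le M,\qquad x\in\mathbb R^n .$$
Such a process has all moments, and it has the operator
$$\mathcal Lp(x)=\langle b(x),\nabla p(x)\rangle+\tfrac12\operatorname{tr}\big(c(x)\nabla^2p(x)\big)+\int\big(p(x+y)-p(x)-\langle y,\nabla p(x)\rangle\big)K(x,dy).$$
For this class no stopping is needed and the completion is explicit.

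**Theorem 2.9.** *Let $Q:[0,\infty)\to[0,\infty)$ be nondecreasing.*

(i) *Suppose that $\int_1^\infty Q(r)r^{-2}dr<\infty$. For all $M,\varepsilon>0$ there is an even function $\rho\ge0$ with*
$$0<\lambda:=\int\rho(z)\,dz\le\varepsilon,\qquad \int|z|^ke^{Q(|z|)}\rho(z)\,dz<\infty\quad\text{for all }k,$$
*such that every $Y\in\mathcal Y(M)$ has a polynomial completion at rate $\lambda$ whose added jumps have intensity at most $2\rho(z)\,dz$. Its conditional moments are those of the compound Poisson process with Lévy density $\rho$.*

(ii) *Suppose that $t\mapsto Q(e^t)$ is convex and $\int_1^\infty Q(r)r^{-2}dr=\infty$. Let $Y\in\mathcal Y(M)$ have $K=0$, and let $X=Y^{\lambda,\Pi}$ be a polynomial completion with*
$$\sup_x\int e^{Q(|y-x|)}\Pi(x,dy)<\infty .$$
*Then, on the dense set $D$ of Lemma 2.4, $c$ agrees with a continuous function determined by $\mathcal G$. In particular, a diffusion with $c(x)=(1+1_{\{x_1>0\}})I$ has no such completion.*

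*Proof.* (i) We construct a kernel $\kappa$ that reproduces polynomials, has small derivatives and decays like $e^{-Q}$.

Let $\kappa_1$ be a real even Schwartz function whose Fourier transform equals one on $\{|u|\le2\}$. For $R\ge1$ put $\kappa_R(z)=R^{-n}\kappa_1(z/R)$. To improve the decay we use an infinite product, as in Ingham [13]. Set $N_j=\lceil Q(\sqrt n\,e^{j+2}+1)\rceil$. The integral condition and the monotonicity of $Q$ give $\sum_jN_je^{-j}<\infty$. Choose $J$ with $\sqrt n\sum_{j\ge J}N_je^{-j}\le1/(3R)$, and define
$$\theta(z)=\prod_{i=1}^n\prod_{j\ge J}\Big(\frac{\sin(e^{-j}z_i)}{e^{-j}z_i}\Big)^{N_j},\qquad \kappa=\kappa_R\,\theta^3 .$$

The function $\theta$ is the characteristic function of a symmetric random vector of norm at most $1/(3R)$. Hence $|\partial^\alpha\theta|\le(3R)^{-|\alpha|}$. Also, the Fourier transform of $\kappa$ equals one on $\{|u|\le1/R\}$. So $\kappa$ has integral one and vanishing higher moments, which means that
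$$\int p(x+z)\,\kappa(z-y)\,dz=p(x+y),\qquad p\in\mathcal P. \tag{2.6}$$

If $e^{j+1}\le\max_i|z_i|\le e^{j+2}$ with $j\ge J$, then $|\theta(z)|\le e^{-N_j}$. By the choice of $N_j$,
$$\sup_{|y|\le1}|\theta(z-y)|\le C_Re^{-Q(|z|)},\qquad z\in\mathbb R^n. \tag{2.7}$$

Put
$$\rho(z)=M\Big(|\nabla\kappa(z)|+\sup_{|y|\le1}\|\nabla^2\kappa(z-y)\|\Big).$$
This function is even. Each derivative of $\kappa_R$ or $\theta$ contributes a factor $1/R$. Hence
$$\rho(z)\le CMR^{-n-1}(1+|z|/R)^{-n-1},$$
with $C$ independent of $R$. So $\lambda=\int\rho\le\varepsilon$ for large $R$.

Every derivative of $\theta^3$ of order at most two contains a factor $\theta$. Together with (2.7) and the rapid decay of $\kappa_R$ and its derivatives, this gives the asserted integrability of $\rho$.

Now let $Y\in\mathcal Y(M)$ and define
$$g_x(z)=-\langle b(x),\nabla\kappa(z)\rangle+\tfrac12\operatorname{tr}\big(c(x)\nabla^2\kappa(z)\big)+\int\big(\kappa(z-y)-\kappa(z)+\langle y,\nabla\kappa(z)\rangle\big)K(x,dy).$$
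Taylor's formula gives $|g_x|\le\rho$. By (2.6), differentiation in $y$ and Fubini's theorem,
$$\int p(x+z)g_x(z)\,dz=\mathcal Lp(x).$$
In particular $\int g_x=0$. Let $\Pi(x,\cdot)$ be the law of $x+Z$, where $Z$ has density $(\rho-g_x)/\lambda$. Then
$$\mathcal Ap(x)=\int\big(p(x+z)-p(x)\big)\rho(z)\,dz,$$
and Lemma 2.3 proves (i).

(ii) We use the following form of Carleman's criterion [6]. If $Q$ is as in (ii), a finite measure on $\mathbb R^n$ that integrates $e^{Q(|z|)}$ is determined by its moments. We apply it with $Q/2$ in place of $Q$. Note also that convexity and the divergence of the integral imply $Q(r)/\log r\to\infty$.

Fix $u\in\mathbb R^n$. For $x\in D$ define
$$N_x(dz)=\langle u,c(x)u\rangle\,\delta_0(dz)+\lambda\langle u,z\rangle^2\,\Pi(x,x+dz).$$
For every multi-index $\mathbf k$,
$$\int z^{\mathbf k}N_x(dz)=\mathcal G\big(\langle u,\cdot-x\rangle^2(\cdot-x)^{\mathbf k}\big)(x)=:m_{\mathbf k}(x).$$
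The right-hand side is a polynomial in $x$ determined by $\mathcal G$. Moreover, $\sup_{x\in D}\int e^{Q(|z|)/2}N_x(dz)<\infty$.

Let $x_j\in D$ converge to $x\in\mathbb R^n$. The measures $N_{x_j}$ are bounded and tight, and every polynomial is uniformly integrable with respect to them. Each weak limit point therefore has the moments $m_{\mathbf k}(x)$ and integrates $e^{Q/2}$. By the criterion there is only one limit point. So $x\mapsto N_x$ has a weakly continuous extension to $\mathbb R^n$, and this extension is determined by $\mathcal G$.

For $x\in D$ and $\delta>0$,
$$0\le\int(1-|z|/\delta)^+N_x(dz)-\langle u,c(x)u\rangle\le\lambda|u|^2\delta^2 .$$
The integral is continuous in $x$, and $D$ is dense. As $\delta\to0$ the integral therefore converges uniformly on $\mathbb R^n$ to a continuous function, which equals $\langle u,cu\rangle$ on $D$. Polarization completes the proof. ∎

Thus tails of order $\exp(-|z|/\log^2|z|)$ are enough to complete every process in $\mathcal Y(M)$. Tails of order $\exp(-|z|/\log|z|)$ are not.

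### 2.4 Finitely many jump sizes

Light tails still leave a dense class. We show this under the strongest restriction on the jumps. Call a completion *finite* if the number of points in the support of $\Pi(x,\cdot)$ is bounded in $x$.

For $j\in\{1,2\}$ let $\mathcal R_j$ be the linear span of the functions
$$\frac{\beta(x)}{(|x-x_0|^2+r^2)^m},\qquad m\in\mathbb N_0,\quad \beta\in\mathcal P_{2m+j},\quad x_0\in\mathbb R^n,\quad r>0 .$$

**Theorem 2.10.** *Let $Y$ be a Markov diffusion on $\mathbb R^n$ with continuous coefficients satisfying $|b(x)|^2+\|c(x)\|\le C(1+|x|^2)$.*

(i) *If $b_i\in\mathcal R_1$ and $c_{ij}\in\mathcal R_2$ for all $i,j$, then $Y$ has finite polynomial completions at arbitrarily small rates.*

(ii) *If $n=1$, then $Y$ has a finite polynomial completion if and only if $b$ and $c$ are rational functions.*

*Proof.* By the growth condition, $Y$ has all moments and has the operator $\mathcal Lp=\langle b,\nabla p\rangle+\frac12\operatorname{tr}(c\nabla^2p)$.

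(i) The idea is to cancel finitely many low moments. The higher moments then clear the denominators by themselves.

The operator $\mathcal L$ is a finite sum of operators $\mathcal L'$ with coefficients
$$b'=\beta/s^{2m},\qquad c'=\gamma/s^{2m},\qquad s(x)=\sqrt{|x-x_0|^2+r^2},$$
where $\beta$ has entries in $\mathcal P_{2m+1}$ and $\gamma$ is symmetric with entries in $\mathcal P_{2m+2}$. The matrix $c'$ need not be positive semidefinite. For each $\mathcal L'$ we find a jump operator $\mathcal J'$, with finitely many jump sizes and a small constant total rate, such that $\mathcal L'+\mathcal J'$ preserves every $\mathcal P_k$. Adding these operators and applying Lemma 2.3 then proves (i).

Let $N=2m+2$ and $Z=\{-N,\dots,N\}^n$. A polynomial of degree at most $N$ is determined by its values on $Z$. So there are weights $u_i$ and $u_{ij}$ on $Z$ with
$$\sum_{z\in Z}u_i(z)p(z)=\partial_ip(0),\qquad\sum_{z\in Z}u_{ij}(z)p(z)=\partial_{ij}p(0),\qquad p\in\mathcal P_N .$$
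After symmetrizing, $u_i$ is odd and $u_{ij}$ is even. For $R\ge1$ put
$$v_x(z)=\sum_i\frac{b_i'(x)}{Rs(x)}\,u_i(z)+\frac12\sum_{i,j}\frac{c'_{ij}(x)}{R^2s(x)^2}\,u_{ij}(z).$$
Then $\sum_zv_x(z)=0$. By the degree bounds, $|v_x(z)|\le a:=C'/R$ for all $x$ and $z$. Hence
$$\mathcal J'p(x)=\sum_{z\in Z}\big(a-v_x(z)\big)\big(p(x+Rs(x)z)-p(x)\big)$$
is a jump operator with nonnegative intensities. Its total rate is the constant $a|Z|$, which tends to zero as $R\to\infty$.

By Taylor's formula,
$$(\mathcal L'+\mathcal J')p=\sum_{\mathbf k\ne0}M_{\mathbf k}\,\frac{\partial^{\mathbf k}p}{\mathbf k!}.$$
With $k=|\mathbf k|$, the choice of the weights gives
$$M_{\mathbf k}(x)=R^ks(x)^k\Big(a\sum_{z\in Z}z^{\mathbf k}-1_{\{k>N\}}\sum_{z\in Z}v_x(z)z^{\mathbf k}\Big).$$
It remains to check that $M_{\mathbf k}\in\mathcal P_k$.

The first sum vanishes for odd $k$, and $s^k\in\mathcal P_k$ for even $k$. For odd $k>N$, only the $u_i$ contribute to the second sum. They give multiples of $\beta_is^{k-1-2m}$. For even $k>N$, only the $u_{ij}$ contribute. They give multiples of $\gamma_{ij}s^{k-2-2m}$. In both cases the exponent of $s$ is even and nonnegative, and the product has degree at most $k$.

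(ii) Suppose that $b$ and $c$ are rational. Being continuous, they have no real poles. The growth condition and partial fractions give $b\in\mathcal R_1$ and $c\in\mathcal R_2$, so (i) applies.

Conversely, let $Y^{\lambda,\Pi}$ be a finite completion. Put $m_k(x)=\lambda\int(y-x)^k\Pi(x,dy)$ for $k\ge1$. By Lemma 2.4, the functions
$$b+m_1,\qquad c+m_2,\qquad m_3,\qquad m_4,\quad\dots$$
agree with polynomials on the dense set $D$. Let $r$ be the largest number of nonzero jump sizes at a point of $D$. If $r=0$, then $b$ and $c$ are polynomials.

Otherwise consider the Hankel determinant $H(x)=\det(m_{4+i+j}(x))_{0\le i,j<r}$. It is a polynomial on $D$, and it is nonzero exactly where there are $r$ nonzero jump sizes. So $H\ne0$ on $D$ apart from finitely many points.

At a point where $H\ne0$, let $z^r+\sum_{j<r}a_j(x)z^j$ be the polynomial whose roots are these jump sizes. Then $a_0(x)\ne0$ and
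$$m_{k+r}+\sum_{j<r}a_jm_{k+j}=0,\qquad k\ge1 .$$
The equations for $k=4,\dots,r+3$ form a linear system with determinant $H$. So the $a_j$ are rational in $x$. The equations for $k=2$ and $k=1$ then show that $m_2$ and $m_1$ are rational. Hence $b$ and $c$ agree with rational functions on a dense set, and by continuity everywhere. ∎

**Corollary 2.11.** *Let $dY_t=b(Y_t)dt+\sigma(Y_t)dW_t$ on $\mathbb R^n$, with Lipschitz coefficients. There are polynomial processes $X^j$, each a finite completion of a diffusion with smooth Lipschitz coefficients, such that for every starting point $X^j\to Y$ in probability, uniformly on compact time intervals.*

*Proof.* The functions $\beta/(1+|x|^2)^m$ with $\deg\beta<2m$ span an algebra of smooth Lipschitz functions. This algebra is contained in $\mathcal R_1\cap\mathcal R_2$, and it is dense in $C_0(\mathbb R^n)$ by the Stone–Weierstrass theorem.

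Choose $b^j$ and $\sigma^j$ with entries in this algebra that are within $1/j$ of $b$ and $\sigma$ on $\{|x|\le j\}$. Let $Y^j$ solve the corresponding equation with the same Brownian motion, and let $\tau_j$ be its exit time from this ball. Doob's inequality and Gronwall's lemma give
$$\mathbb E\Big[\sup_{t\le T\wedge\tau_j}|Y^j_t-Y_t|^2\Big]\le C/j^2,$$
where $C$ depends only on $T$, the dimensions and the Lipschitz constants of $b$ and $\sigma$. It follows that $\mathbb P[\tau_j\le T]\to0$ and $Y^j\to Y$.

By Theorem 2.10, $Y^j$ has a finite completion $X^j$ at rate at most $1/j$. It equals $Y^j$ on $[0,T]$ with probability at least $e^{-T/j}$. ∎

## 3 Examples

**Example 3.1 (Wide state spaces).** Every unbounded closed subset of $\mathbb R$ is wide, since $\mathcal B_d=\mathcal P_d$. The same identity holds for $\mathbb N_0^n$ and for every closed set containing an open cone: the leading part of a nonzero polynomial is nonzero along some lattice ray, respectively some ray of the cone. This covers $\mathbb R_+^m\times\mathbb R^{n-m}$ and the positive semidefinite matrices. Solid paraboloids are wide by Theorem 2.8. On $[0,1]\times\mathbb R$, polynomial processes are not dense.

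**Example 3.2 (Merton's model).** In Merton's model [17], the price has volatility $\sigma_0$ and is multiplied by $e^U$ at rate $\lambda$. Here $U$ has the normal density $\phi$ with mean $m$ and variance $v^2$. The lognormal law is indeterminate [12], and this can be used to change the *volatility*. Put $a_l=l(l-1)e^{-lm-l^2v^2/2}$ and
$$\psi(u)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\tau^2/(2v^2)}\Big(\sum_{l\ge0}a_le^{-il\tau}\Big)e^{i\tau(u-m)/v^2}\,d\tau .$$
This function is real and bounded by $C=e^{\pi^2/(2v^2)}\sum_la_l$. Gaussian integration gives
$$\int e^{ku}\psi(u)\phi(u)\,du=k(k-1),\qquad k\in\mathbb N_0 .$$

Let $\sigma$ satisfy $|\sigma^2-\sigma_0^2|\le2\lambda/C$, with $x\sigma(x)$ Lipschitz on $\mathbb R_+$. Replace $\sigma_0$ by the local volatility $\sigma(x)$, and give $U$ the probability density
$$\Big(1-\frac{\sigma(x)^2-\sigma_0^2}{2\lambda}\,\psi(u)\Big)\phi(u).$$
The two changes cancel on every monomial $x^k$. By Lemma 2.3, the new price process has exactly the conditional moments of Merton's. The permitted change of volatility is very small when $v$ is small.

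**Example 3.3 (Non-uniqueness with rare jumps).** Girsanov's equation $dY_t=(|Y_t|^{1/4}\wedge1)\,dW_t$ has a Markov solution that is absorbed at zero and another that spends no time there [11]. The kernel in Theorem 2.9 (i) depends only on the characteristics. The two completions are therefore different polynomial processes with the same continuous characteristics. In contrast to the examples of [16], their jump rate is constant and arbitrarily small.

**Example 3.4 (Failure of the strong Markov property).** Let $Y$ be a Brownian motion when started at $x\ne0$, and constant when started at zero. This is a Markov process in $\mathcal Y(1)$ with $c(x)=1_{\{x\ne0\}}$. Started at zero, its completion waits for the first jump. Started elsewhere, it can hit zero and leave at once. So a polynomial process with finitely many jumps on bounded intervals need not be strong Markov, and hence need not be Feller.

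## 4 Applications

### 4.1 Moment estimation

By the Markov property, the operator $\mathcal G$ determines all mixed moments
$$\mathbb E_x[p_1(X_{t_1})\cdots p_r(X_{t_r})].$$
In Theorems 2.6 and 2.9 (i) these are the same for every admissible $Y$. Polynomial moment conditions of any order, at any sampling frequency, therefore cannot distinguish these models, although the diffusion coefficient is visible in the continuous quadratic variation of a path.

Identification in the GMM procedure of [3, Section 4.1] thus needs a parametric assumption or a tail assumption. For the diffusion coefficient, Theorem 2.9 locates the tail assumption at the divergence of $\int_1^\infty Q(r)r^{-2}dr$.

### 4.2 Model calibration

In [3, Section 4.2] it is proposed to calibrate a model from the curves $t\mapsto P_tp(x)$. Formula (2.3) shows that these curves may carry no information about the local dynamics, even if they are known for all polynomials and all starting points. By Example 3.2, they fail to identify the volatility already in a neighbourhood of Merton's model.

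### 4.3 Pricing

Since $\rho$ is even, every completion in Theorem 2.9 (i) is a martingale. For each path-dependent claim $F$ with maturity $T$ and values in $[0,1]$,
$$\big|\mathbb E_x[F(X)]-\mathbb E_x[F(Y)]\big|\le\varepsilon T .$$
So one polynomial model reproduces the prices of all such claims in a given model at once, to any prescribed accuracy.

These prices cannot be recovered from the moment matrices. Let $n=1$, $F=|X_T-X_0|\wedge1$ and $\delta>0$. Choose $M$ so large that $\mathbb E[\sqrt M\,|W_T|\wedge1]>1-\delta$, and let $\varepsilon<\delta/T$. Complete the constant process and the process $x+\sqrt M\,W$. We obtain two polynomial martingale models with identical conditional moments of all orders. The first prices $F$ below $\delta$, and the second prices it above $1-2\delta$.

## References

1. Boas, R.P.: The Stieltjes moment problem for functions of bounded variation. Bull. Amer. Math. Soc. 45 (1939)
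2. Bochnak, J., Coste, M., Roy, M.-F.: Real Algebraic Geometry. Springer (1998)
3. Cuchiero, C., Keller-Ressel, M., Teichmann, J.: Polynomial processes and their applications to mathematical finance. Finance Stoch. 16 (2012). arXiv:0812.4740
4. Cuchiero, C., Larsson, M., Svaluto-Ferro, S.: Polynomial jump-diffusions on the unit simplex. Ann. Appl. Probab. 28 (2018)
5. Cuchiero, C., Svaluto-Ferro, S., Teichmann, J.: Signature SDEs from an affine and polynomial perspective. Preprint (2023)
6. de Jeu, M.: Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights. Ann. Probab. 31 (2003)
7. Duffie, D., Filipović, D., Schachermayer, W.: Affine processes and applications in finance. Ann. Appl. Probab. 13 (2003)
8. Ethier, S.N., Kurtz, T.G.: Markov Processes: Characterization and Convergence. Wiley (1986)
9. Filipović, D., Larsson, M.: Polynomial diffusions and applications in finance. Finance Stoch. 20 (2016)
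10. Filipović, D., Larsson, M.: Polynomial jump-diffusion models. Stoch. Syst. 10 (2020). arXiv:1711.08043
11. Girsanov, I.V.: An example of non-uniqueness of the solution of the stochastic equation of K. Itô. Theory Probab. Appl. 7 (1962)
12. Heyde, C.C.: On a property of the lognormal distribution. J. Roy. Statist. Soc. Ser. B 25 (1963)
13. Ingham, A.E.: A note on Fourier transforms. J. London Math. Soc. 9 (1934)
14. Jacod, J., Shiryaev, A.N.: Limit Theorems for Stochastic Processes, 2nd edn. Springer (2003)
15. John, F.: Extremum problems with inequalities as subsidiary conditions. In: Studies and Essays Presented to R. Courant. Interscience (1948)
16. Kallsen, J., Krühner, P.: On uniqueness of solutions to martingale problems: counterexamples and sufficient criteria. Electron. J. Probab. 25 (2020)
17. Merton, R.C.: Option pricing when underlying stock returns are discontinuous. J. Financ. Econ. 3 (1976)
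18. Mondal, P., Netzer, T.: How fast do polynomials grow on semialgebraic sets? J. Algebra 413 (2014)
19. Schmüdgen, K.: Unbounded Operator Algebras and Representation Theory. Birkhäuser (1990)
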